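\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{The symmetric Strassen conjecture for general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Waring rank is additive on two general forms of degree $d\geq 20$ in disjoint sets of variables, whatever the numbers of variables. If both forms have many variables, $d\geq 7$ is enough. When $d\geq 50$, or $d\geq 8$ and there are many variables, every minimal decomposition of the sum comes from decompositions of the two summands.
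\end{abstract}

\maketitle

\section{Introduction}

In 1973 Strassen \cite{Str} conjectured that no multiplication can be saved by evaluating two unrelated bilinear maps together. In other words, he expected tensor rank to be additive on direct sums. This was disproved by Shitov \cite{Sh1} more than forty years later.

For symmetric tensors, that is for forms, the corresponding invariant is the {\em Waring rank}. If $F$ has degree $d$, then $\rk(F)$ is the least number of $d$-th powers of linear forms whose sum is $F$. Carlini, Catalisano and Chiantini \cite{CCC} stated the symmetric Strassen Additivity Conjecture as follows.

\begin{conj*}[SAC]
For forms $F\in\CC[x_1,\ldots,x_n]$ and $G\in\CC[y_1,\ldots,y_m]$ of the same degree $d>1$, one has
\[\rk(F+G)=\rk(F)+\rk(G).\]
\end{conj*}

A stronger conjecture \cite[Conjecture 2]{CCO} says that, for $d\geq3$, every minimal decomposition of $F+G$ {\em splits} into a decomposition of $F$ and one of $G$.

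SAC is known for monomials \cite{CCG}, when $\min(n,m)=1$ or $n=m=2$ \cite{CCC}, and for other special classes \cite{CCCGW,Te}. On the other hand, cubic counterexamples are announced in the preprint \cite{Sh2}. One would thus like to know whether additivity is the rule or the exception, that is, whether SAC holds for {\em general} forms. This direction was already indicated in \cite{CCC}.

The difficulty is that $F+G$ is a very special form in $n+m$ variables. For $n=m$, counting parameters gives only half of the expected rank. Catalecticant bounds are additive, and with them Teitler \cite[Corollary 1.10]{Te} proved both conjectures for general forms of small rank; see also \cite{CMM}. But for fixed $d$, bounds obtained from ranks of flattenings are $O(n^{\lfloor d/2\rfloor})$, see \cite{EGOW}, while the generic rank has order $n^{d-1}$. Very recently Li \cite[Theorem 1.2]{Li} proved SAC for two general cubics. As far as we know, the question was open in each degree $d\geq4$.

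Write $g_n$ for the generic rank in degree $d$ and $n$ variables, and $\sigma_r^n$ for the closure of the set of such forms having rank at most $r$. For $1\leq r\leq g_n$ and $1\leq s\leq g_m$, a {\em general pair of ranks $(r,s)$} is a general point of $\sigma^n_r\times\sigma^m_s$. The case $(r,s)=(g_n,g_m)$ is that of two forms with general coefficients. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $n_0$ such that, for all $n,m,r,s$, a general pair $(F,G)$ of ranks $(r,s)$ has the following properties.
\begin{enumerate}
\item If $d\geq20$, or if $d\geq7$ and $n,m\geq n_0$, then $\rk(F+G)=\rk(F)+\rk(G)$.
\item If $d\geq50$, or if $d\geq8$ and $n,m\geq n_0$, then every minimal decomposition of $F+G$ splits.
\end{enumerate}
\end{thm}

The main step shows that lower bounds coming from parameter counts can be added, for arbitrary families.

\begin{thm}\label{families}
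Let $d\geq10$, and let $\FF\subseteq\CC[x_1,\ldots,x_n]_d$ and $\GG\subseteq\CC[y_1,\ldots,y_m]_d$ be irreducible varieties. For general $(F,G)\in\FF\times\GG$,
\[\rk(F+G)\geq\frac{\dim\FF}{n}+\frac{\dim\GG}{m}.\]
\end{thm}

In particular, for $d\geq10$ a general pair can violate SAC by at most one, and only if both ranks are the generic ones (Corollary \ref{subgeneric}). We do not settle the degrees $4$, $5$ and $6$, nor all numbers of variables for $7\leq d\leq19$. Remark \ref{alld} gives a weaker bound which covers these cases.

Our proof uses commutative algebra. Terracini's lemma turns a short decomposition into an ideal with few generators of degree $d-1$ which contains many forms of degree $d$ in $x$ alone and in $y$ alone. We chain together $d-1$ copies of the generators so as to separate the two kinds of forms, and then count dimensions one degree higher. Mixing the variables helps only at the ends of the chain, while it has a cost at every link. The distinction between pure and mixed terms goes back to \cite{CCC}, and parameter counts were used on direct sums in \cite{Sh1,Li}.

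\section{Preliminaries}

We fix the notation and reduce the problem to linear algebra. Throughout, $d\geq4$.

\begin{nota}
Let $V=\langle x_1,\ldots,x_n\rangle$, $W=\langle y_1,\ldots,y_m\rangle$, $U=V\oplus W$ and $S=\CC[x,y]$. The product of two vector spaces is the span of the products of their elements. If $P$ is a vector space, we view $S\otimes P$ as a free $S$-module through the left factor. Thus, for $T\subseteq U\otimes P$, the spaces $VT$ and $WT$ lie in $S_2\otimes P$.

We write $\tau\in U\otimes P$ as $\tau=\tau'+\tau''$, with $\tau'\in V\otimes P$ and $\tau''\in W\otimes P$. The corresponding projections of $T$ are $T'$ and $T''$.
\end{nota}

\begin{nota}
A {\em decomposition of length $t$} is an expression
\begin{equation}\label{dec}
F+G=H_1^d+\dots+H_t^d
\end{equation}
with non-zero, pairwise non-proportional $H_i\in U$. It is {\em minimal} if $t=\rk(F+G)$. A linear form is {\em mixed} if it lies neither in $V$ nor in $W$. The decomposition {\em splits} if no $H_i$ is mixed; in this case $t\geq\rk(F)+\rk(G)$.

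We denote by $\FF\subseteq\CC[x]_d$ and $\GG\subseteq\CC[y]_d$ irreducible varieties of dimensions $a$ and $b$. We embed $\FF\times\GG$ in $S_d$ by $(F,G)\mapsto F+G$.
\end{nota}

The reduction is a form of Terracini's lemma.

\begin{lem}\label{terracini}
Let $\ZZ\subseteq U^t$ be constructible. Assume that the sums $\sum H_i^d$, with $(H_i)\in\ZZ$, include a dense subset of $\FF\times\GG$. Then there are a tuple $(H_i)\in\ZZ$ with $\sum H_i^d\in\FF\times\GG$, and subspaces $A\subseteq\CC[x]_d$, $B\subseteq\CC[y]_d$ of dimensions $a$, $b$, such that
\[A+B\subseteq UP,\qquad\text{where }P=\langle H_1^{d-1},\ldots,H_t^{d-1}\rangle.\]
\end{lem}
\begin{proof}
Let $\Sigma:U^t\to S_d$ send $(H_i)$ to $\sum H_i^d$. Some irreducible locally closed subset of $\ZZ$ is mapped dominantly to $\FF\times\GG$ by $\Sigma$. By generic smoothness, at a general point of this subset the image of $d\Sigma$ contains the tangent space $T_F\FF\oplus T_G\GG$ at a smooth point $(F,G)$. The image of $d\Sigma$ is $UP$.
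\end{proof}

\begin{lem}\label{manymixed}
A decomposition which does not split has at least $d$ mixed terms.
\end{lem}
\begin{proof}
Differentiate \eqref{dec} along a general $x$-direction and then along a general $y$-direction. The result is a linear relation, with non-zero coefficients, among the $(d-2)$-th powers of the mixed $H_i$. But at most $d-1$ pairwise non-proportional linear forms have independent $(d-2)$-th powers.
\end{proof}

\begin{rem}\label{AH}
For $d\geq5$, the Alexander--Hirschowitz theorem \cite{AH} gives
\[\dim\sigma_r^n=\min\left\{nr,\binom{n+d-1}{d}\right\}.\]
Hence a general pair of ranks $(r,s)$ has $\rk(F)=r$ and $\rk(G)=s$. Moreover, for $\FF=\sigma^n_r$ and $\GG=\sigma^m_s$,
\begin{equation}\label{round}
r=\left\lceil\frac an\right\rceil\leq\frac an+1-\frac1n,\qquad
s=\left\lceil\frac bm\right\rceil\leq\frac bm+1-\frac1m .
\end{equation}
If $r<g_n$, then $a=nr$.
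\end{rem}

\section{One variable}

When there is a single variable $y$, we can measure directly how many parameters are wasted by mixed terms. Call mixed forms $H_1,\ldots,H_k$ {\em admissible} if either
\begin{itemize}
\item they are pairwise non-proportional and $k\leq d-1$, or
\item their components in $V$ are linearly independent.
\end{itemize}

\begin{lem}\label{onevar}
Let $m=1$. Let $P\subseteq S_{d-1}$ be a subspace containing the $(d-1)$-th powers of $k$ admissible forms, and let $A$ be a subspace of $UP\cap\CC[x]_d$. Then
\[\dim A\leq n\dim P-\frac{(n-1)k}{2}.\]
\end{lem}
\begin{proof}
After scaling, the admissible forms are $L_i+y$, with distinct $L_i\in V$. For $q\in S$ put $Dq=(q-q|_{y=0})/y$. Let $E$ be the span of the forms $e_i=D\big((L_i+y)^{d-1}\big)$.

We claim that the $nk$ products $x_je_i$ are linearly independent. If the $L_i$ are independent, set $y=0$. Then $e_i$ becomes $(d-1)L_i^{d-2}$, and these forms have no linear syzygy because $d-2\geq2$. If instead $k\leq d-1$, choose the basis of $V$ so that, for each $j$, the coefficients $l_{ij}$ of $x_j$ in the $L_i$ are distinct. In a relation $\sum c_{ij}x_je_i=0$, set all the $x$-variables but $x_j$ equal to zero. We get
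\[\sum_i c_{ij}(l_{ij}x_j+y)^{d-1}\in\CC x_j^{d-1}.\]
This involves the $(d-1)$-th powers of $k+1\leq d$ pairwise non-proportional linear forms, so all the $c_{ij}$ vanish. The claim follows.

Let $p=\dim P$, $C=P\cap VE$ and $c=\dim C$. The map $D$ kills $A$, and $D(UP)$ contains $P+VE$. Hence
\[\dim A\leq\dim UP-(p+nk-c).\]
Also $\dim UP\leq p+\dim VP\leq p+n(p-c)+\dim VC$. Since $nc\geq\dim VC$, we obtain
\[\dim A\leq np-nk+\dim VC-(n-1)c\leq np-nk+\frac{\dim VC}{n}.\]
Finally $VC\subseteq\CC[x]_2E$, so that $\dim VC\leq\binom{n+1}2k$.
\end{proof}

\begin{cor}\label{restrict}
Let $P$, $k$ and $A$ be as in Lemma \ref{onevar}, but let $m$ be arbitrary. Choose a general basis $y_1,\ldots,y_m$ of $W$, and let $\rho_j:S\to\CC[x,y_j]$ set the other $y$-variables equal to zero. Then, for each $j$,
\[\dim\rho_j(P)\geq\frac{\dim A}n+\frac{(n-1)k}{2n}.\]
\end{cor}
\begin{proof}
For a general basis, the images of the admissible forms under $\rho_j$ are still mixed and admissible. As $\rho_j$ is the identity on $A$, Lemma \ref{onevar} applies to $\rho_j(P)$.
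\end{proof}

\begin{prop}\label{power}
If $\min(n,m)=1$ and $d\geq8$, then for a general pair of ranks $(r,s)$ every minimal decomposition of $F+G$ splits.
\end{prop}
\begin{proof}
Say $m=1$. Assume that a dense set of pairs has a decomposition of length $t\leq r+1$ which does not split. It has at least $d$ mixed terms, so $n\geq2$. Lemmas \ref{terracini} and \ref{onevar}, with $k=d-1$, give $t\geq\frac an+\frac{(n-1)(d-1)}{2n}$. By \eqref{round} we get $(n-1)(d-3)\leq2n$, which is false.
\end{proof}

\section{SAC and linear syzygies}

In this section $n\leq m$, and we set $N=\dim S_2=\binom{n+m+1}2$. We start from a standard growth estimate; the elimination in its proof is also used in \cite[Lemma 2.2]{Li}.

\begin{lem}\label{growth}
For a finite-dimensional vector space $P$ and a subspace $T\subseteq U\otimes P$,
\begin{align*}
\dim VT&\geq\tfrac{n+1}2\dim T+\tfrac{n-1}2\dim T'',\\
\dim WT&\geq\tfrac{m+1}2\dim T+\tfrac{m-1}2\dim T'.
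\end{align*}
\end{lem}
\begin{proof}
The two inequalities have the same proof, and we treat the first. Assume that $T\subseteq V\otimes P$, and identify $V\otimes P$ with $V^p$. Let $V_i\subseteq V$ be the space of $i$-th entries of the elements of $T$ whose earlier entries vanish, and let $v_i=\dim V_i$. Then $\sum v_i=\dim T$ and
\[\dim VT\geq\sum_i\dim VV_i=\sum_i\left(nv_i-\binom{v_i}2\right)\geq\frac{n+1}2\dim T.\]
In general, project $VT$ to $VW\otimes P$. The image is isomorphic to $V\otimes T''$. The kernel contains $V(T\cap(V\otimes P))$, whose dimension is at least $\frac{n+1}2(\dim T-\dim T'')$.
\end{proof}

The next lemma gives a bound in the opposite direction. It applies when the forms in $x$ and the forms in $y$ are produced by two different maps.

\begin{lem}\label{separated}
Let $P$ be a vector space of dimension $p$. Let $\alpha,\beta:S\otimes P\to S^\ell$ be $S$-linear maps which send $P$ into $S_{d-1}^\ell$. Let $T_0\subseteq T_1$ and $T_2$ be subspaces of $U\otimes P$ such that
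\begin{enumerate}
\item $\alpha$ maps $T_1$ injectively into $\CC[x]_d^\ell$, and $\alpha(T_2)=0$;
\item $\beta$ maps $T_2$ injectively into $\CC[y]_d^\ell$, and $\beta(T_0)=0$.
\end{enumerate}
Put $a=\dim T_1$, $b=\dim T_2$ and $\Delta=p-\frac an-\frac bm$. Then $\Delta\geq0$ and
\[\dim(VT_0+WT_2)\leq\frac{n+1}2a+\frac{m+1}2b+N\Delta .\]
\end{lem}
\begin{proof}
Let
\[K_2=\langle x_1-y_1,\ldots,x_n-y_n\rangle,\qquad K_1=K_2+\langle y_{n+1},\ldots,y_m\rangle,\]
and let $I_2\subseteq I_1$ be the ideals they generate. We have $U=V\oplus K_1=W\oplus K_2$. Hence $S/I_1\cong\CC[x]$, $S/I_2\cong\CC[y]$, $I_i^2/I_i^3\cong\Sym^2K_i\otimes S/I_i$, and
\begin{equation}\label{transversal}
U\,\CC[x]_d\cap I_1^2=0,\qquad U\,\CC[y]_d\cap I_2^2=0 .
\end{equation}
We say that a vector of $S^\ell$ lies in an ideal when all its entries do. Choose a decomposition $P=P_1\oplus P_2\oplus P_3$ with
\[P_2\oplus P_3=\{q\in P:\alpha(q)\in I_1\},\qquad P_3=\{q\in P:\alpha(q),\beta(q)\in I_2\},\]
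and let $p_i=\dim P_i$.

\smallskip
\noindent{\bf Step 1}: we show that
\begin{equation}\label{first}
p_1\geq\frac an,\qquad p_1+p_2\geq\frac an+\frac bm .
\end{equation}
Modulo $I_1$, the space $\alpha(T_1)$ still has dimension $a$ and is contained in $\alpha(V\otimes P_1)$. This gives the first inequality.

Reducing modulo $I_2$ we get maps $\bar\alpha,\bar\beta$ defined on $(U/K_2)\otimes(P/P_3)$, a space of dimension $m(p_1+p_2)$. Using $\bar\beta$ we see that $T_2$ injects into this space, and its image lies in $\ker\bar\alpha$. The image of $\bar\alpha$ has dimension at least $a$ modulo $I_1$. Moreover, $\bar\alpha$ sends $(K_1/K_2)\otimes P_1$ into $I_1/I_2$, and it does so injectively, as one sees in $I_1/(I_2+I_1^2)\cong(K_1/K_2)\otimes S/I_1$. Therefore
\[m(p_1+p_2)\geq b+a+(m-n)p_1\geq b+\frac mna .\]
This proves \eqref{first}, and in particular $\Delta\geq0$.

\smallskip
\noindent{\bf Step 2}: with $Y=VT_0+WT_2$, we show that the natural map
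\[(W\otimes T_1)\oplus(V\otimes T_2)\oplus Y\oplus(\Sym^2K_1\otimes P_1)\oplus(\Sym^2K_2\otimes P_2)\longrightarrow S_2\otimes P\]
is injective. Let $(\xi_1,\xi_2,\eta,\zeta_1,\zeta_2)$ be in its kernel. Applying $\alpha$ gives
\[\alpha(\xi_1)+\alpha(\eta)=-\alpha(\zeta_1)-\alpha(\zeta_2).\]
The two terms on the left have bidegrees $(d,1)$ and $(d+1,0)$ in $(x,y)$, while the right side lies in $I_1^2$. By \eqref{transversal} both sides vanish. So $\alpha(\xi_1)=0$, and $\xi_1=0$ by (1). Next, $\alpha(\zeta_2)\in I_1^3$, and $\alpha$ is injective on $P_1$ modulo $I_1$. Looking at $I_1^2/I_1^3$ we get $\zeta_1=0$, and hence $\alpha(\zeta_2)=0$.

Now applying $\beta$ gives
\[\beta(\xi_2)+\beta(\eta)=-\beta(\zeta_2).\]
The terms on the left have bidegrees $(1,d)$ and $(0,d+1)$, and the right side lies in $I_2^2$. As before, $\xi_2=0$ and $\beta(\zeta_2)=0$. The pair $(\alpha,\beta)$ is injective on $P_2$ modulo $I_2$, so looking at $I_2^2/I_2^3$ we get $\zeta_2=0$. Then $\eta=0$ as well.

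\smallskip
\noindent{\bf Step 3}: we count dimensions. By Step 2, \eqref{first} and $m\geq n$,
\begin{align*}
Np&\geq ma+nb+\dim Y+\binom{m+1}2p_1+\binom{n+1}2p_2\\
&\geq ma+nb+\dim Y+\binom{m+1}2\frac an+\binom{n+1}2\frac bm .
\end{align*}
Since $N=nm+\binom{n+1}2+\binom{m+1}2$, this is the required bound.
\end{proof}

In the situation of Lemma \ref{terracini} a single map produces both kinds of forms. We will separate them by means of an auxiliary variable.

\begin{nota}\label{setup}
Let $P\subseteq S_{d-1}$ have dimension $p$, and let $\mu:U\otimes P\to S_d$ be the multiplication. Let $A\subseteq\CC[x]_d$ and $B\subseteq\CC[y]_d$ be subspaces of $UP$ of dimensions $a$ and $b$. Choose $T_1,T_2\subseteq U\otimes P$ which $\mu$ maps isomorphically onto $A$ and $B$. Put
\[T_1^\circ=T_1\cap(V\otimes P),\quad T_2^\circ=T_2\cap(W\otimes P),\quad f_i=\dim T_i/T_i^\circ,\quad\Delta=p-\frac an-\frac bm .\]
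The numbers $f_1=\dim T_1''$ and $f_2=\dim T_2'$ measure how much the variables are mixed. Note that $\dim T_1'=a$ and $\dim T_2''=b$, because $A\cap WP=B\cap VP=0$. For $n\geq2$ we also put
\[\gamma=\frac{(n+m)(n+m+1)}{m(m-1)},\qquad d_0=2+\frac2{n-1}+\gamma .\]
\end{nota}

\begin{prop}\label{key}
If $n\geq2$ and $d\geq d_0$, then
\[(d-d_0)\frac{f_2}m\leq\gamma(d-1)\Delta .\]
In particular $p\geq\frac an+\frac bm$.
\end{prop}
\begin{proof}
Let $z$ be a new variable and let $\hat P=P\oplus zP\oplus\dots\oplus z^{d-2}P$. Define an $S$-linear map
\[\psi:S\otimes\hat P\to S[z],\qquad\psi(z^jq)=z^jq(x,zy)\quad\text{for }q\in P.\]
Let $\alpha$ record the coefficients of $z^0,\ldots,z^{d-2}$ in $\psi$, and let $\beta$ record those of $z^{d-1},\ldots,z^{2d-3}$.

For $\tau\in U\otimes P$ put $\tilde\tau=\tau'+z\tau''$, so that $\psi(z^j\tilde\tau)=z^j\mu(\tau)(x,zy)$ for $0\leq j\leq d-3$. With $\tilde T_i=\{\tilde\tau:\tau\in T_i\}$, consider the following subspaces of $U\otimes\hat P$:
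\[\hat T_0=\sum_{j=0}^{d-3}z^j\tilde T_1+z^{d-2}T_1^\circ,\quad
\hat T_1=\sum_{j=0}^{d-3}z^j\tilde T_1+z^{d-2}T_1',\quad
\hat T_2=T_2^\circ+\sum_{j=0}^{d-3}z^j\tilde T_2 .\]
For $\tau\in T_1$ we have $\psi(z^j\tilde\tau)=z^j\mu(\tau)$. Also $\psi(z^{d-2}\tau')\equiv z^{d-2}\mu(\tau)$ modulo $z^{d-1}$, with equality if $\tau\in T_1^\circ$. For $\tau\in T_2$ we have $\psi(z^j\tilde\tau)=z^{d+j}\mu(\tau)$, and $\psi(\tau)=z^{d-1}\mu(\tau)$ if $\tau\in T_2^\circ$. Thus the three sums are direct and the hypotheses of Lemma \ref{separated} hold, with numerical data
\begin{equation}\label{hats}
\hat a=(d-1)a,\qquad\hat b=(d-1)b-f_2,\qquad\hat\Delta=(d-1)\Delta+\frac{f_2}m .
\end{equation}

We now bound $\hat Y=V\hat T_0+W\hat T_2$ from below. Grade $S\otimes\hat P$ by giving weight $1$ to $z$, weight $-1$ to the $y$-variables of the left factor, and weight $0$ to the $x$-variables and to $P$. Then $z^j\tilde\tau$ has weight $j$, the space $\hat Y$ is graded, and setting $z=1$ is injective on each graded piece. This identifies the pieces of $\hat Y$ with the following subspaces of $S_2\otimes P$:
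\[\begin{array}{c|ccccc}
\text{weight}&-2&-1&0,\ldots,d-4&d-3&d-2\\ \hline
\text{piece}&WT_2^\circ&WT_2&VT_1+WT_2&VT_1&VT_1^\circ
\end{array}\]
The projection to $\CC[x]_2\otimes P$ kills $WT_2$ and maps $VT_1$ onto $VT_1'$. Hence $\dim(VT_1+WT_2)$ is at least $\dim VT_1'+\dim WT_2$. In the same way, it is at least $\dim VT_1+\dim WT_2''$. By Lemma \ref{growth},
\[\dim(VT_1+WT_2)\geq\tfrac{n+1}2a+\tfrac{m+1}2b+\Phi,\qquad\Phi=\max\left\{\tfrac{n-1}2f_1,\tfrac{m-1}2f_2\right\}.\]
Applying Lemma \ref{growth} to the other four pieces and adding up, we find
\[\dim\hat Y\geq\tfrac{n+1}2\hat a+\tfrac{m+1}2\hat b+(d-3)\Phi+\tfrac{m-1}2f_2-f_1 .\]
We compare this with Lemma \ref{separated}. Since $f_1\leq\frac2{n-1}\Phi$ and $d-3\geq\frac2{n-1}$, we get
\[N\hat\Delta\geq(d-3)\Phi+\frac{m-1}2f_2-f_1\geq\left(d-2-\frac2{n-1}\right)\frac{m-1}2f_2 .\]
To conclude, divide by $\binom m2=N/\gamma$ and use \eqref{hats}.
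\end{proof}

\begin{rem}\label{alld}
The inequality $\hat\Delta\geq0$ does not need the hypotheses of Proposition \ref{key}. As $f_2\leq b$, Lemma \ref{terracini} shows that, for all $d\geq4$ and $n\leq m$, a general $(F,G)\in\FF\times\GG$ satisfies
\[\rk(F+G)\geq\frac an+\frac{d-2}{d-1}\cdot\frac bm .\]
\end{rem}

Proposition \ref{key} bounds $f_2$ from above. Mixed terms bound it from below, and the two estimates combine as follows.

\begin{cor}\label{combined}
In Notation \ref{setup}, let $n\geq2$ and $d>d_0$. If $P$ contains the $(d-1)$-th powers of $k$ admissible forms, then
\[\frac{(n-1)k}{2n}\leq1+\Delta+\gamma\Delta\,\frac{d-1}{d-d_0}.\]
\end{cor}
\begin{proof}
Take $y_j$ and $\rho_j$ as in Corollary \ref{restrict}. If $\sum y_j\otimes q_j\in T_2^\circ$, then $\sum y_jq_j\in\CC[y]$, and hence $\rho_j(q_j)\in\CC y_j^{d-1}$. This confines $q_j$ to a subspace of $P$ of dimension at most $p+1-\dim\rho_j(P)$. Therefore
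\[b-f_2\leq m\left(p+1-\frac an-\frac{(n-1)k}{2n}\right),\]
that is, $\frac{(n-1)k}{2n}\leq1+\Delta+\frac{f_2}m$. Now apply Proposition \ref{key}.
\end{proof}

\section{General forms}

We keep the assumption $n\leq m$, and we first dispose of the smallest cases.

\begin{rem}\label{small}
If $n=1$ or $n=m=2$, then SAC holds for all pairs by \cite[Theorem 1.1]{CCC}. If $n=m=2$, the generic rank is $\lfloor d/2\rfloor+1$. For general binary forms of rank at most this number, every minimal decomposition of $F+G$ splits by \cite[Corollary 1.10]{Te}.

In all other cases $n\geq2$ and $m\geq3$. Then $\gamma\leq4+\frac6{m-1}\leq7$, and $\gamma\leq5$ if $n=2$. Hence $d_0\leq10$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{families}]
A count of parameters gives $\rk(F)\geq a/n$ and $\rk(G)\geq b/m$ for a general pair. So, by Remark \ref{small}, we may assume $n\geq2$ and $d\geq d_0$. If $\rk(F+G)\leq t$ on a dense set, then Lemma \ref{terracini} and Proposition \ref{key} give $t\geq p\geq\frac an+\frac bm$.
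\end{proof}

It remains to control the rounding in \eqref{round}.

\begin{nota}
An integer $t$ is a {\em mixed length} if, for a dense set of pairs in $\FF\times\GG$, the form $F+G$ has a decomposition of length $t$ which does not split. Its {\em excess} is $t-\frac an-\frac bm$.
\end{nota}

Assume $n\geq2$ and $d>d_0$. If some mixed length has excess at most $\varepsilon$, then Lemmas \ref{terracini} and \ref{manymixed} allow us to use Corollary \ref{combined} with $k=d-1$ and $\Delta\leq\varepsilon$. We obtain
\begin{equation}\label{final}
\frac{(n-1)(d-1)}{2n}\leq1+\varepsilon+\gamma\varepsilon\,\frac{d-1}{d-d_0}.
\end{equation}

\begin{cor}\label{subgeneric}
Let $d\geq10$ and let $(F,G)$ be a general pair of ranks $(r,s)$. Then $\rk(F+G)\geq r+s-1$, and $\rk(F+G)=r+s$ if $r<g_n$ or $s<g_m$. If $d\geq11$, $r<g_n$ and $s<g_m$, then $F+G$ is a sum of $r+s$ powers in only one way.
\end{cor}
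\begin{proof}
The claims on the rank follow from Theorem \ref{families} and Remark \ref{AH}. In the last case $n\geq2$ and the length $r+s$ has excess $0$. For $m\geq3$ it is not a mixed length, since \eqref{final} fails with $\varepsilon=0$. For $m=2$ we use Remark \ref{small}. So every minimal decomposition splits. Finally, by \cite{COV}, a general form of degree $d\geq7$ and rank $r<g_n$ is a sum of $r$ powers in only one way.
\end{proof}

\begin{prop}\label{largedegree}
Let $n\geq2$ and $m\geq3$. The excess of a mixed length is greater than $1-\frac1n-\frac1m$ if $d\geq20$, and greater than $2-\frac1n-\frac1m$ if $d\geq50$.
\end{prop}
\begin{proof}
For fixed $\varepsilon>0$, the left side of \eqref{final} increases with $d$ and the right side decreases. So it is enough to show that \eqref{final} fails in the two cases below. Call its two sides $\mathrm L$ and $\mathrm R$.

\smallskip
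\noindent{\bf Case 1}: $d=20$ and $\varepsilon=1-\frac1n-\frac1m$. Here $\frac{d-1}{d-d_0}\leq\frac{19}{10}$.

If $n=2$, then $\gamma\varepsilon=\frac{(m^2-4)(m+3)}{2m^2(m-1)}\leq\frac32$. So $\mathrm R\leq\frac32+\frac32\cdot\frac{19}{10}<\frac{19}4=\mathrm L$.

If $n=3$, then $\gamma\varepsilon=\frac{(2m-3)(m+3)(m+4)}{3m^2(m-1)}$. This equals $\frac73$ for $m=3$, and is at most $\frac{2(m+3)(m+4)}{3m^2}\leq\frac73$ for $m\geq4$. So $\mathrm R\leq\frac53+\frac73\cdot\frac{19}{10}<\frac{19}3=\mathrm L$.

If $n\geq4$, put $\nu=\frac{n-1}n\geq\frac34$ and $u=\frac1{m-1}$. From $n\leq m$ we get $\varepsilon\leq\nu(1-u)$, and so $\gamma\varepsilon\leq\nu(1-u)(4+6u)\leq\frac{25}6\nu$. Moreover $d_0\leq\frac{26}3$. Hence
\[\mathrm R\leq\left(\frac43+1+\frac{25}6\cdot\frac{57}{34}\right)\nu<\frac{19}2\nu=\mathrm L .\]

\noindent{\bf Case 2}: $d=50$ and $\varepsilon=2-\frac1n-\frac1m$. Here $\frac{d-1}{d-d_0}\leq\frac{49}{40}$.

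If $n=2$, then $\varepsilon\leq\frac32$ and $\gamma\leq5$. So $\mathrm R\leq\frac52+\frac{15}2\cdot\frac{49}{40}<\frac{49}4=\mathrm L$.

If $n\geq3$, then $\varepsilon\leq2-\frac2m$ and $\gamma\varepsilon\leq8+\frac4m\leq\frac{28}3$. So $\mathrm R\leq3+\frac{28}3\cdot\frac{49}{40}<\frac{49}3\leq\mathrm L$.
\end{proof}

For lower degrees we use the second kind of admissible forms.

\begin{prop}\label{manyvariables}
There is an absolute constant $n_0$ such that, for $m\geq n\geq n_0$ and $7\leq d<50$, every mixed length has excess at least $\min\{2,\frac{d-4}2\}$.
\end{prop}
\begin{proof}
We may assume $n\geq17$, so that $\gamma\leq5$, $d_0\leq\frac{13}2$ and $\frac{d-1}{d-d_0}\leq12$. Let $t$ be a mixed length of excess less than $2$. For a decomposition of length $t$ which does not split, let $t_1$ be the number of $H_i$ lying in $V$. Let $k$ be the dimension of the span of the $V$-components of the mixed $H_i$. Some value of $(t_1,k)$ occurs for a dense set of pairs, and we apply Lemma \ref{terracini} to the decompositions with this value.

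There are $k$ mixed terms with independent $V$-components. Corollary \ref{combined} gives $\frac{(n-1)k}{2n}\leq123$, so $k\leq300$.

Setting $y=0$ in \eqref{dec} writes $F$ as a sum of $t_1$ powers and of a form of degree $d$ in $k$ linear forms. This holds on a dense subset of $\FF$, and hence
\begin{equation}\label{bounda}
\frac an\leq t_1+k+\frac1n\binom{k+d-1}d .
\end{equation}

Next, choose a general basis of $V$, and let $\rho$ set $x_2,\ldots,x_n$ equal to zero. Modulo $x_1^{d-1}$, the space $\rho(P)$ is spanned by the $t-t_1$ forms $\rho(H_i)^{d-1}$ with $H_i\notin V$. The derivatives of \eqref{dec} in the $x$-directions give $k$ independent linear relations among these forms, again modulo $x_1^{d-1}$. We apply Corollary \ref{restrict} to $d-1$ mixed terms, with the roles of $V$ and $W$ exchanged, and we get
\begin{equation}\label{boundb}
\frac bm+\frac{(m-1)(d-1)}{2m}\leq\dim\rho(P)\leq t-t_1-k+1 .
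\end{equation}
By \eqref{bounda} and \eqref{boundb}, the excess of $t$ is at least
\[\frac{d-3}2-\frac{d-1}{2m}-\frac1n\binom{k+d-1}d .\]
As $k\leq300$ and $d<50$, this is at least $\frac{d-4}2$ once $n$ exceeds an absolute constant.
\end{proof}

We can now deduce our main result.

\begin{proof}[Proof of Theorem \ref{main}]
Take $n_0\geq17$ as in Proposition \ref{manyvariables}, and assume $n\leq m$. By Proposition \ref{power} and Remark \ref{small}, we may assume $n\geq2$ and $m\geq3$. Let $\FF=\sigma^n_r$ and $\GG=\sigma^m_s$.

If (1) fails, then for some $t\leq r+s-1$ a dense set of pairs has $\rk(F)=r$, $\rk(G)=s$ and $\rk(F+G)=t$. Such a $t$ is a mixed length, and by \eqref{round} its excess is at most $1-\frac1n-\frac1m$. If (2) fails, then some $t\leq r+s$ is a mixed length, and its excess is at most $2-\frac1n-\frac1m$. Under the respective hypotheses on $d$, $n$ and $m$, both possibilities are excluded by Propositions \ref{largedegree} and \ref{manyvariables}.
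\end{proof}

\end{document}
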